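\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fA}{\mathfrak A}\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
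\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bW}{\mathbb W}\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bN}{\mathbb N}
\newcommand{\bO}{\mathbb O}
\newcommand{\al}{\alpha}\newcommand{\la}{\lambda}
\newcommand{\Dm}{D^-_{\mathrm{coh}}}
\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\IC}{IC}

\title[The elliptic Deligne--Langlands correspondence]{The elliptic Deligne--Langlands correspondence as an equivalence of categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhao and Zhong parametrized the irreducible modules of the elliptic affine Hecke algebra by nilpotent Higgs bundles, for a simply-connected group, over $\bC$, at a non-torsion parameter. We describe the derived category of modules by coherent sheaves on the stack of Higgs bundles. This holds for every reductive group, over every algebraically closed field, and at every non-zero parameter. The answer is the category of sheaves whose weights lie in a certain polytope, modulo those whose weights miss its vertices. For $\GL_n$ no quotient is needed exactly when the parameter has order greater than $n$. We also find all non-zero parameters at which the original bijection remains true.
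\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Ginzburg, Kapranov, and Vasserot \cite{GKV} attached to a reductive group $G$, an elliptic curve $E$, and a point $t\in E$ a sheaf of algebras $\cH_t$, the elliptic affine Hecke algebra. Its Deligne--Langlands correspondence was found by Zhao and Zhong \cite[Theorem~2]{ZZ}: irreducible modules are indexed by nilpotent Higgs bundles on the dual curve, together with certain representations of their component groups. They assume that the ground field is $\bC$, that $G$ is simply-connected, and that $t$ is not torsion. At torsion points they treat $\GL_n$ by means of quiver Hecke algebras. They leave positive characteristic open \cite[\S6.4]{ZZ}, and ask whether the bijection reflects a relation between modules and coherent sheaves on a moduli space of Higgs bundles \cite[\S8.1]{ZZ}.

More is known for the ordinary affine Hecke algebra. Xi \cite{Xi} extended the classification of Kazhdan and Lusztig \cite{KL} to parameters which are not roots of the Poincar\'e polynomial. In characteristic zero, Ben-Zvi, Chen, Helm, and Nadler \cite{BCHN} realized the algebra as the derived endomorphisms of a coherent Springer sheaf on the stack of Langlands parameters; see also \cite{He,Zh,Pr}. Bertoloni Meli and Koshikawa \cite{BMK} recently decomposed the category of coherent sheaves on that stack by weight conditions, in characteristic zero and with a prime power as parameter. On the elliptic side, stacks of maps from an elliptic curve are related to elliptic cohomology in \cite{ST,BK}. We know of no earlier description of $\cH_t$-modules by sheaves on Higgs bundles.

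This paper has three parts.
\begin{enumerate}
\item We establish the correspondence as an equivalence of derived categories, with none of the three hypotheses of \cite{ZZ}.
\item For $\GL_n$ we sharpen the equivalence, and recover from it the bijection with Higgs bundles in every characteristic.
\item Over $\bC$, for every $G$, we determine the torsion points at which that bijection holds.
\end{enumerate}
We always assume $t\ne0$. At $t=0$ the algebra is just a skew group algebra of the Weyl group $W$.

\subsection{The equivalence}
Let $k$ be an algebraically closed field of any characteristic, and let $\cL_t$ be the line bundle on $E^\vee$ given by $t$. Let $\cX_G$ be the derived stack of pairs $(P,x)$, where $P$ is a semistable, topologically trivial $G$-bundle on $E^\vee$ and $x$ is a section of $\ad P\otimes\cL_t^{-1}$. The \emph{Springer sheaf} $\cS$ is the direct image of the structure sheaf of the similar stack for a Borel subgroup.

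Allowing $x$ a simple pole embeds $\cX_G$ in a smooth stack. Given a complex $\cF$ on $\cX_G$, push it forward to this smooth stack and pull it back to Higgs bundles for a maximal torus $T$. The characters of $T$ occurring in the result are the \emph{weights} of $\cF$. Let $\Pi$ be the convex hull of $W\cdot2\rho$, where $2\rho$ is the sum of the positive roots. In the category $\Dm(\cX_G)$ of bounded above complexes with coherent cohomology, put
\begin{align*}
\bW_t&=\{\cF\mid\text{all weights of $\cF$ lie in }\Pi\},\\
\bW_t'&=\{\cF\in\bW_t\mid\text{no vertex of $\Pi$ is a weight of }\cF\}.
\end{align*}

\begin{thm}[Theorems~\ref{thm:end} and~\ref{thm:equiv}]\label{thm:A}
Let $G$ be any connected reductive group over $k$, and let $t\ne0$.
\begin{enumerate}
\item The sheaf of derived endomorphisms of $\cS$, over the coarse moduli space of $G$-bundles, is concentrated in degree $0$ and is isomorphic to $\cH_t$.
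\item The functor $\Phi=-\otimes_{\cH_t}\cS$ embeds $\Dm(\cH_t)$ fully faithfully in $\bW_t$, and induces an equivalence
\[\Dm(\cH_t)\simeq\bW_t/\bW_t'.\]
Up to a twist and a shift, the inverse takes the part of weight $2\rho$.
\end{enumerate}
\end{thm}

In particular, for all $k$, $G$, and $t\neq0$, the irreducible modules correspond to the indecomposable summands of the completions of $\cS$ (Corollary~\ref{cor:summands}). Bad primes and supersingular curves are allowed.

The definition of $\cS$ and statement (1) are modelled on \cite{BCHN}. The proof here is a weight computation of the kind used in \cite{HL}, and needs no equivariant elliptic cohomology. Categories cut out by such polytopes go back to \v Spenko and Van den Bergh \cite{SVdB}; see \cite{HLS,PT,BMK} for later uses.

\subsection{Representations in type $A$}
We write $\ord(t)\le\infty$ for the order of $t$.

\begin{thm}[Theorem~\ref{thm:GL} and Corollary~\ref{cor:support}]\label{thm:B}
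Let $G=\GL_n$ over any $k$. Then $\Phi:\Dm(\cH_t)\to\bW_t$ is an equivalence if and only if $\ord(t)>n$. In that case it restricts to an equivalence
\[D^b_{\mathrm{coh}}(\cH_t)\simeq\bW_t\cap D^b_{\mathrm{coh}}(\cX_G).\]
Taking supports of the summands of $\cS$ then gives a bijection between irreducible modules and Higgs bundles $(P,x)$ with $P$ semisimple.
\end{thm}

The question in \cite[\S8.1]{ZZ} asks for a Koszul duality on a moduli space. Theorem~\ref{thm:B} shows that on the moduli stack there is a direct equivalence.

\subsection{Irreducible representations over the complex numbers}
Let $k=\bC$. As in \cite{ZZ}, let $Higgs^{nil}_t(E^\vee)$ be the set of isomorphism classes of triples $(P,x,\chi)$. Here $(P,x)\in\cX_G$, the bundle $P$ is semisimple, and $x$ is nilpotent. The last entry is an irreducible representation of $\pi_0\Aut(P,x)$ occurring in $H^*(\mathbf B_{P,x})$, where $\mathbf B_{P,x}$ is the variety of degree-$0$ Borel structures.

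\begin{thm}[Theorem~\ref{thm:range}]\label{thm:C}
For every connected reductive $G$ and every $t\neq0$, the irreducible $\cH_t$-modules inject into $Higgs^{nil}_t(E^\vee)$. The injection is a bijection if and only if $\ord(t)$ is infinite or divides none of the degrees of $W$.
\end{thm}

So the bijection of \cite{ZZ} fails for only finitely many $t$. This is the elliptic counterpart of Xi's theorem, which we use in the proof. At the remaining torsion points Theorem~\ref{thm:A} applies, but we do not give a closed description of the triples which occur. We compare the triples with the supports of the summands of $\cS$ only for $\GL_n$.

\subsection*{Notations}
Fix $T\subset B\subset G$ with Lie algebras $\ft\subset\fb\subset\fg$, and let $\fn$ be the Lie algebra of the unipotent radical of $B$. The roots are $\Sigma=\Sigma^+\sqcup\Sigma^-$, those of $B$ being positive. Put $N=|\Sigma^+|$ and $\Sigma(w)=\Sigma^+\cap w\Sigma^-$. We have $\Pi=\sum_{\al\in\Sigma}[0,1]\al$, and the maximum of a cocharacter $\la$ on $\Pi$ is
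\[h(\la)=\tfrac12\textstyle\sum_{\al\in\Sigma}|\langle\al,\la\rangle|.\]

Write $C=E^\vee$, with origin $o$. The abelian variety $\fA=E\otimes X_*(T)$ classifies degree-$0$ $T$-bundles on $C$ trivialized at $o$. The $G$-bundle induced by $a\in\fA$ is $P_a$, and $\pi:\fA\to\fA/W$ is the quotient map.

Fiber products and functors on sheaves are derived, and derived categories carry their usual $\infty$-categorical enhancements. Modules are right modules; linear duality matches irreducible left and right modules.

\section{The elliptic affine Hecke algebra: the residue conditions}

In this section we define $\cH_t$ and give a criterion for a submodule to be all of it.

A root $\al$ gives a surjection $\fA\to E$. Let $D^\al$ and $D^{\al,t}$ be its scheme-theoretic fibers over $0$ and $t$, with local equations $\theta_\al$ and $\theta_{\al,t}$. As $\al$ runs over $\Sigma^+$, no two of these $2N$ divisors have a common component. Let $(\delta_w\varphi)(a)=\varphi(w^{-1}a)$.

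\begin{definition}
For $U\subset\fA/W$ open, $\cH_t(U)$ consists of the operators $\sum_{w\in W}f_w\delta_w$, with $f_w\in k(\fA)$, which satisfy the following over $U$, for all $w\in W$ and $\al\in\Sigma^+$.
\begin{enumerate}
\item[\textbf{R1}] $f_w$ is a section of $\cO(\sum_{\beta\in\Sigma^+}D^\beta)$.
\item[\textbf{R2}] $f_w+f_{s_\al w}$ is regular at the generic points of $D^\al$.
\item[\textbf{R3}] If $\al\in\Sigma(w)$, then $f_w/\theta_{\al,t}$ is regular at the generic points of $D^{\al,t}$.
\end{enumerate}
\end{definition}

These are the conditions of \cite{GKV} with the parameter fixed; see also Corollary~\ref{cor:gen}. Since $s_\al$ acts trivially on the scheme $D^\al$, they are stable under right multiplication by functions. We use this action to view $\cH_t$ as a torsion-free sheaf on $\fA$.

Fix a total order on $W$ refining the Bruhat order. Let $w$ be the last element with $f_w\ne0$. If $\al\in\Sigma^+\setminus\Sigma(w)$, then $s_\al w>w$, so \textbf{R2} shows that $f_w$ has no pole along $D^\al$. Hence this \emph{leading coefficient} is a section of
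\[\cI_w=\cO\Big(\sum_{\al\in\Sigma(w)}(D^\al-D^{\al,t})\Big).\]
We also put
\[\cJ_w=\cO\Big(\sum_{\al\in\Sigma^-\cap w\Sigma^+}(D^\al-D^{\al,t})\Big),\qquad\text{so that}\quad\cI_w\delta_w=\delta_w\cJ_{w^{-1}}.\]

\begin{lemma}\label{lem:criterion}
Let $\cE\subset\cH_t$ be a right $\cO_\fA$-submodule with a filtration whose subquotients are isomorphic to the $\cJ_w$, $w\in W$. Then $\cE=\cH_t$.
\end{lemma}
\begin{proof}
Leading coefficients give a filtration of $\cH_t$ whose subquotients embed in the $\cJ_w$. So $\cH_t$ is coherent of rank $|W|$, and $\deg\cH_t\le\deg\cE$ with respect to an ample class on $\fA$. The torsion sheaf $\cH_t/\cE$ is therefore supported in codimension at least $2$. As $\cE$ is locally free and $\cH_t$ is torsion-free, they are equal.
\end{proof}

\section{Coherent sheaves on the stack of Higgs bundles}

In this section we show that on $\bW_t$ the Springer sheaf corepresents the part of weight $2\rho$.

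\subsection{Reminder on semistable bundles}
For $H$ reductive, let $\cM_H$ be the stack of semistable, topologically trivial $H$-bundles on $C$. Thus $\cM_T=[\fA/T]$, with trivial action. Let $\cM_B$ be the smooth stack of $B$-bundles of degree $0$.

We use the following facts; see \cite{BN} in characteristic zero and \cite{Fr,FGL} in general. The stack $\cM_G$ is the quotient by $G$ of a smooth variety, that of bundles trivialized at $o$. The induction map $\cM_B\to\cM_G$ is representable, proper, and surjective. There is a morphism $\cM_G\to\fA/W$ whose composite with induction is $\cM_B\to\fA\to\fA/W$.

Let $V$ be a representation of $H$, where $H$ is $B$ or a Levi subgroup of $G$. For $P\in\cM_H$, the bundle $V_P$ is an iterated extension of line bundles of degree $0$. So there are vector bundles $V^0,V^1$ on $\cM_H$, of rank $\dim V$, with fibers
\[H^0\big(C,V_P\otimes\cL_t^{-1}(o)\big)\quad\text{and}\quad\big(V_P\otimes\cL_t^{-1}(o)\big)|_o.\]
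They are exact in $V$, and the evaluation map $d:V^0\to V^1$ computes $R\Gamma(C,V_P\otimes\cL_t^{-1})$. On $\cM_T$ both have the same weights as $V$.

The direct image of the Poincar\'e bundle is a shifted skyscraper of length one. Hence $d:\fg_\al^0\to\fg_\al^1$ has divisor $D^{\al,t}$. Likewise $R\Gamma(C,(\fg_\al)_P)$ is computed by a map, with divisor $D^\al$, between two line bundles of weight $\al$. Since $t\ne0$, the map $d:\ft^0\to\ft^1$ is invertible.

\subsection{Higgs bundles and weights}
Let $\cY_H$ be the total space of $(\operatorname{Lie}H)^0$ over $\cM_H$, and let $\cX_H\subset\cY_H$ be the derived zero locus of $d$. Its structure sheaf is the Koszul complex $\Lambda((\operatorname{Lie}H)^{1\vee})$. As $d$ is invertible on $\ft^0$, we have $\cX_T=\cM_T$, and $\cX_B$ is also the derived zero locus of $d$ on $\fn^0$. The map $\mu:\cX_B\to\cX_G$ is proper. Hence
\[\cS=\mu_*\cO_{\cX_B}\]
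is a bounded coherent complex, supported on nilpotent Higgs bundles.

For $\cG\in\Dm(\cY_G)$ supported on $\cX_G$, let $r(\cG)=\bigoplus_\nu r(\cG)_\nu$ be its pull-back to $\cY_T=[(\fA\times\ft^0)/T]$, decomposed under $T$. It is supported on $\fA\times\{0\}$, so we may view it as a complex on $\fA$ with coherent cohomology. The \emph{weights} of $\cG$ are the $\nu$ with $r(\cG)_\nu\ne0$. They form a $W$-stable set. We apply these notions to complexes on $\cX_G$ by pushing forward to $\cY_G$. This defines $\bW_t$ and $\bW'_t$.

Below, $U$ is an affine open subset of $\fA/W$, or the spectrum of a completed local ring of $\fA/W$. A subscript $U$ denotes base change. Fix a strictly dominant cocharacter $\la_0$.

\begin{lemma}\label{lem:contract}
Let $\cG\in\Dm(\cY_{B,U})$, and suppose that its pull-back to $\cY_{T,U}$ has $\la_0$-weights $\le0$. Then pull-back is an isomorphism
\[R\Gamma(\cY_{B,U},\cG)\cong R\Gamma(\cY_{T,U},\cG|_{\cY_T}).\]
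If these weights are all negative, both sides vanish.
\end{lemma}
\begin{proof}
Filter the unipotent radical of $B$ by normal subgroups of $B$ with root groups as quotients. The lifts of a bundle trivialized at $o$ through the step with root $\al$ form a torsor under the line $H^1(C,(\fg_\al)_P(-o))$, because $H^0$ and $H^2$ vanish. It follows that $\cY_B=[M/B]$, where $M\to\fA\times\ft^0$ is a $T$-equivariant tower of torsors under line bundles whose weights are positive roots. So $M_U=\Spec R$, where $R$ has $\la_0$-weights $\le0$ and its part of weight $0$ is $R_0=\cO(\fA_U\times\ft^0)$. Pull-back to $\cY_T$ is $-\otimes_RR_0$.

Represent $\cG$, $T$-equivariantly, by a bounded above complex $F$ of finitely generated graded free $R$-modules. The generators of positive $\la_0$-weight span a subcomplex $F'$. By assumption $F'\otimes_RR_0$ is acyclic, hence so is $F'$ by the graded Nakayama lemma. Replacing $F$ by $F/F'$, we see that $H^*(F)$ has $\la_0$-weights $\le0$, and that $F^T\to(F\otimes_RR_0)^T$ is a quasi-isomorphism.

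A $B$-module with $\la_0$-weights $\le0$ has no higher cohomology, and its $B$-invariants are its $T$-invariants. Indeed, in the normalized Hochschild complex of the unipotent radical, all terms of positive degree have negative weights. Apply this to each $H^i(F)$, and write $\cG$ as the limit of its bounded truncations.
\end{proof}

Define a line bundle on $\fA$, of weight $-2\rho$, by
\[\cK=\bigotimes_{\al\in\Sigma^-}\fg_\al^0(D^\al).\]

\begin{prop}\label{prop:hom}
For $\cF\in\Dm(\cX_{G,U})$ with weights in $\Pi$, there is an isomorphism
\[\RHom_{\cX_{G,U}}(\cS,\cF)\cong R\Gamma\big(\fA_U,\,r(\cF)_{2\rho}\otimes\cK\big)[-N].\]
It is natural in $\cF$ and $U$. It is linear over $\cO(\fA_U)$, acting on $\cS$ through $\cX_B\to\fA$.
\end{prop}
\begin{proof}
The map $\cY_B\to\cY_G$ is a proper representable map of smooth stacks. Its relative tangent complex is an extension of $R\Gamma(C,(\fg/\fb)_P)$ by $(\fg/\fb)^0[-1]$. So its dualizing complex $\omega$ is a shifted line bundle, which restricts to $\cK[-N]$ on $\cY_T$.

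Factor $\mu$ as $\cX_B\xrightarrow{j}\cX'\xrightarrow{m}\cX_G$, where $\cX'=\cY_B\times_{\cY_G}\cX_G$. By Grothendieck duality,
\[\RHom(\cS,\cF)=\RHom_{\cX'_U}(j_*\cO,m^*\cF\otimes\omega).\]
On $\cY_B$ we have $\cO_{\cX'}=\Lambda(\fg^{1\vee})$ and $j_*\cO=\Lambda(\fb^{1\vee})$. The Koszul differential vanishes on the subbundle $\cN=(\fg/\fb)^{1\vee}$ of $\fg^{1\vee}$. Therefore $j_*\cO$ has the Tate resolution
\[\bigoplus_{i\ge0}\cO_{\cX'}\otimes\Gamma^i(\cN)[2i].\]
Here $\Gamma^i$ is the divided power, and the inclusion $\cN\subset\fg^{1\vee}$ gives an additional differential lowering $i$ by one.

Let $\cG$ be $m^*\cF\otimes\omega$, viewed on $\cY_B$. Filtering by $i$ expresses $\RHom(\cS,\cF)$ as the limit of a tower with fibers
\[R\Gamma\big(\cY_{B,U},\cG\otimes\operatorname{Sym}^i(\fg/\fb)^1\big)[-2i],\qquad i\ge0.\]
By base change $\cG|_{\cY_T}=r(\cF)\otimes\cK[-N]$, which has $\la_0$-weights $\le0$. The weights of $(\fg/\fb)^1$ are negative. By Lemma~\ref{lem:contract} the terms with $i>0$ vanish, and the term $i=0$ is the stated one.
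\end{proof}

\section{The elliptic affine Hecke algebra: the coherent construction}

In this section we compute $r(\cS)_{2\rho}$ and prove Theorem~\ref{thm:A}.

\subsection{Borel structures on semisimple bundles}
Let $Y=\fA\times_{\cM_G}\cM_B$, with its $T$-action and its projection $f:Y\to\fA$. It is the derived space of degree-$0$ sections of the flag bundles $P_a/B$ over $C$. Evaluation at $o$ is a map $\ev:Y\to G/B$. The fixed point $wB$ gives a section $\iota_w:\fA\to Y$. The $B$-bundle $\iota_w(a)$ maps to $w^{-1}a\in\fA$, and its adjoint bundle has the roots $w\Sigma^+$.

Let $\Omega_w\subset G/B$ be the translate by $w$ of the open cell containing $B$. Multiplying root groups, with the positive ones on the left, identifies it $T$-equivariantly with $\bigoplus_{\al\in w\Sigma^-}\fg_\al$. The Bruhat cell $BwB/B$ becomes the sum of the terms with $\al>0$.

The complement of $\Omega_w$ is the zero set of a $T$-eigensection of an equivariant line bundle. A section of a degree-$0$ line bundle on $C$ vanishes everywhere or nowhere. Hence $Y_w=\ev^{-1}(\Omega_w)$ consists of the sections lying in $\Omega_w$ at every point. So $Y_w$ is the derived space of sections of $\bigoplus_{\al\in w\Sigma^-}(\fg_\al)_P$. It is affine over $\fA$, and its algebra of functions is the derived tensor product over $\cO_\fA$ of algebras given locally by
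\[R_\al=\cO_\fA[u_\al]/(\theta_\al u_\al),\qquad\al\in w\Sigma^-,\]
where $u_\al$ has weight $-\al$. The subset $Y^w=\ev^{-1}(BwB/B)$ of $Y_w$ is the zero set of the $u_\al$ with $\al<0$.

The algebra $R_\al$ has weights in $-\bN\al$, with $\cO_\fA$ in weight $0$. Its local cohomology along $u_\al=0$ is the complex $R_\al\to(\cO_\fA/\theta_\al)[u_\al^{\pm1}]$. This has cohomology in weights $\bN\al$, with $\cO(-D^\al)$ in weight $0$. Taking tensor products gives the following.

\begin{lemma}\label{lem:local}
As complexes on $\fA$:
\begin{enumerate}
\item the local cohomology of $\cO_{Y_w}$ along $Y^w$ has weights in $-\bN\Sigma^+$, and its part of weight $0$ is $\cO(-\sum_{\al\in\Sigma^-\cap w\Sigma^-}D^\al)$;
\item the part of weight $0$ of its local cohomology along $\iota_w(\fA)$ is the ideal $\cO(-\sum_{\al\in\Sigma^+}D^\al)\subset\cO_\fA$.\qed
\end{enumerate}
\end{lemma}

\subsection{Weights of the Springer sheaf}

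\begin{prop}\label{prop:weights}
We have $\cS\in\bW_t$. The complex $r(\cS)_{2\rho}\otimes\cK[-N]$ is a vector bundle in degree $0$, with a filtration whose subquotients are the $\cJ_w$, $w\in W$.
\end{prop}
\begin{proof}
Over $[Y/T]$, the stack $\cY_T\times_{\cY_G}\cX_B$ is the derived kernel of
\[\fn^0\longrightarrow\fn^1\oplus(\fg/\ft)^0.\]
Here $\fn^0,\fn^1$ come from the $B$-bundle and $(\fg/\ft)^0$ from the $T$-bundle. This map is injective on fibers, because $d$ is injective on $\ft^0$. So its cokernel $\cQ$ is a vector bundle, and base change gives
\[r(\cS)=\bigoplus_if_*\Lambda^i\cQ^\vee[i].\]
Along the fixed sections,
\[\iota_w^*\cQ=\bigoplus_{\al\in w\Sigma^+}\fg_\al^1\ \oplus\bigoplus_{\al\in w\Sigma^-}\fg_\al^0.\]
Each root occurs once. Hence $\iota_w^*\Lambda\cQ^\vee$ has weights in $2\rho-\bN\Sigma^+$. The weight $2\rho$ occurs once, in $\Lambda^N$, as the product of the duals of the summands with $\al<0$.

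The stratification of $Y$ by the $Y^w$ filters $f_*\Lambda^i\cQ^\vee$. The graded pieces are the local cohomologies of $\Lambda^i\cQ^\vee|_{Y_w}$ along $Y^w$. Locally on $\fA$, lift a homogeneous basis of $\iota_w^*\cQ$ to $Y_w$. Since $T$ contracts $Y_w$ onto $\iota_w(\fA)$, the lift is a basis of $\cQ|_{Y_w}$. The $w$-th piece thus becomes the tensor product of $\iota_w^*\Lambda^i\cQ^\vee$ with the complex of Lemma~\ref{lem:local}(1). Its weights lie in $2\rho-\bN\Sigma^+$. Its part of weight $2\rho$ vanishes unless $i=N$, when it is
\[\bigotimes_{\al\in\Sigma^-\cap w\Sigma^+}\fg_\al^{1\vee}\ \otimes\bigotimes_{\al\in\Sigma^-\cap w\Sigma^-}\fg_\al^{0\vee}(-D^\al).\]
Two lifts give bases of $\Lambda^N\cQ^\vee$ related by a matrix whose entries of weight $0$ are those of the identity. So this description holds globally on $\fA$. Tensoring with $\cK$ gives $\cJ_w$, because $\fg_\al^0\otimes\fg_\al^{1\vee}=\cO(-D^{\al,t})$.

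Finally, the weights of $\cS$ form a $W$-stable subset of $2\rho-\bN\Sigma^+$, and so lie in $\Pi$.
\end{proof}

\subsection{Endomorphisms of the Springer sheaf}
By Propositions~\ref{prop:hom} and~\ref{prop:weights}, $\RHom_{\cX_{G,U}}(\cS,\cS)$ is concentrated in degree $0$. It defines a coherent sheaf of algebras $\cE$ on $\fA/W$. As a right $\cO_\fA$-module, $\cE$ is filtered by the $\cJ_w$. Lemma~\ref{lem:contract}, applied to the Koszul complex of $\cX_B$, gives
\[R\Gamma(\cX_{G,U},\cS)=\cO(\fA_U).\]
So $\cE$ acts on $\pi_*\cO_\fA$.

\begin{theorem}\label{thm:end}
This action identifies $\cE$ with $\cH_t$.
\end{theorem}
\begin{proof}
Let $\cS^\flat$ be the pull-back of $\cS$ to $\fA\times_{\cM_G}\cX_G$, which is affine over $\fA$. Let $\cP$ be the sheaf on $\fA$ of $T$-invariants in $H^0(\cS^\flat)$. By base change there is a map $H^0(f_*\cO_Y)^T\to\cP$. Evaluation at $\iota_w$, with zero Higgs field, gives $\epsilon_w:\cP\to\cO_\fA$.

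Over the complement $\fA^{reg}$ of all the $D^\al$, the space $Y$ is the disjoint union of the sections $\iota_w$. So locally on $\fA^{reg}$,
\begin{equation}\label{eq:regular}
H^0(\cS^\flat)=\bigoplus_{w\in W}\cO_\fA[x_\beta\mid\beta\in w\Sigma^+]/(\theta_{\beta,t}x_\beta)\cdot e_w,\qquad\cP=\bigoplus_{w\in W}\cO_\fA\,e_w.
\end{equation}
Here the $x_\beta$ are the coordinates of the Higgs field, and $x_\beta e_w=0$ for $\beta\notin w\Sigma^+$.

Let $\phi\in\cE(U)$ and put $f_w=\epsilon_1(\phi e_w)$, a regular function on $\fA_U^{reg}$. A function $\varphi$, viewed as a section of $\cS$, pulls back to $\sum_w(\delta_w\varphi)e_w$. Hence $\phi$ acts on functions as $\sum_wf_w\delta_w$. We check the three conditions.

\textbf{R1}. By Lemma~\ref{lem:local}(2), $(\prod_{\al>0}\theta_\al)e_w$ comes from a class supported on $\iota_w(\fA)$. So it extends to a section of $\cP$ across all the $D^\al$. Applying $\epsilon_1\phi$ shows that $(\prod_{\al>0}\theta_\al)f_w$ is regular.

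\textbf{R2}. Remove from $\fA$ the $D^\beta$ with $\beta\ne\pm\al$. In each chart of $Y$, only the coordinate $u_{\pm\al}$ can now be non-zero. So $\ev$ takes values in the disjoint union of the $T$-stable curves joining $wB$ to $s_\al wB$. Their preimages are open and closed in $Y$. Thus $e_w+e_{s_\al w}$ extends across $D^\al$, and so does $f_w+f_{s_\al w}$.

\textbf{R3}. Let $\al\in\Sigma(w)$. Then $x_\al e_w=0$, and $\phi$ commutes with $x_\al$, so $x_\al f_we_1=0$. By \eqref{eq:regular}, $\theta_{\al,t}$ divides $f_w$ on $\fA^{reg}$. This open set contains the generic points of $D^{\al,t}$.

We obtain a map $\cE\to\cH_t$ compatible with composition. Suppose $\phi$ acts by zero on functions. The vectors $\sum_w(\delta_w\varphi)e_w$ span the generic fiber of $\cP$, so $\phi$ kills that fiber. Off all the $D^\al$ and $D^{\al,t}$ we have $\fA\times_{\cM_G}\cX_G=\fA$ and $\cS^\flat=\cP$. Hence $r(\phi)$ vanishes generically. By naturality in Proposition~\ref{prop:hom}, $r(\phi)_{2\rho}$ corresponds to left multiplication by $\phi$ on the vector bundle $\cE$. So $\phi=0$. The map is therefore injective, and it is surjective by Lemma~\ref{lem:criterion}.
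\end{proof}

\begin{corollary}\label{cor:gen}
Let $a\in\fA$. For each simple root $\al$, let $c_\al$ generate $\cI_{s_\al}$ near the orbit $Wa$. Near $\pi(a)$, the algebra $\cH_t$ is generated by $\pi_*\cO_\fA$ and the operators $\tau_\al=c_\al(\delta_{s_\al}-1)$.
\end{corollary}
\begin{proof}
The $\tau_\al$ satisfy \textbf{R1}--\textbf{R3}. Their product along a reduced word for $w$ has a generator of $\cI_w$ as leading coefficient. By induction on $w$, these products form a basis.
\end{proof}

With $t$ variable, the same products are local bases of the algebra of \cite{GKV}; see \cite[\S5.2]{ZZ}. So $\cH_t$ is its restriction to the parameter $t$, as in \cite{ZZ}.

\subsection{The equivalence}
Since its derived endomorphisms lie in degree $0$, the complex $\cS$ is canonically a module over $\cH_t$. Put $\Phi(M)=M\otimes_{\cH_t}\cS$. Let $\Psi(\cF)$ be the sheaf $U\mapsto\RHom_{\cX_{G,U}}(\cS,\cF)$.

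\begin{theorem}\label{thm:equiv}
The functor $\Phi:\Dm(\cH_t)\to\bW_t$ is fully faithful, with right adjoint $\Psi$. These functors induce inverse equivalences between $\Dm(\cH_t)$ and $\bW_t/\bW'_t$.
\end{theorem}
\begin{proof}
Work first over an affine open $U$, where $\Phi$ and $\Psi$ are adjoint on all complexes. Represent $M\in\Dm(\cH_t(U))$ by a bounded above complex of finitely generated free modules. It is the colimit of its bounded stupid truncations $M_i$, and $M/M_i$ lies in degrees below $-i$.

The functors $\Phi$ and $r$ commute with colimits, and raise the top cohomological degree by a bounded amount. Hence $\Phi(M)$ has coherent cohomology, and its weights are among those of $\cS$. So $\Phi(M)\in\bW_t$.

By Proposition~\ref{prop:hom}, $\Psi$ maps $\bW_t$ to $\Dm(\cH_t)$, and on $\bW_t$ it also raises the top degree by a bounded amount. The unit $M_i\to\Psi\Phi(M_i)$ is an isomorphism by Theorem~\ref{thm:end}. Letting $i$ grow, the same holds for $M$.

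Both functors commute with shrinking $U$; for $\Psi$ this is again Proposition~\ref{prop:hom}. So they glue to an adjoint pair with invertible unit. An exact functor with a fully faithful left adjoint is the quotient by its kernel. The kernel of $\Psi$ consists of the $\cF\in\bW_t$ with $r(\cF)_{2\rho}=0$, and by $W$-symmetry this is $\bW_t'$.
\end{proof}

Let $\widehat\cH_a$ and $\widehat\cS_a$ be the base changes of $\cH_t$ and $\cS$ to the completed local ring of $\fA/W$ at $\pi(a)$.

\begin{corollary}\label{cor:summands}
The irreducible $\cH_t$-modules supported at $\pi(a)$ are in bijection with the isomorphism classes of indecomposable summands of $\widehat\cS_a$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:hom}, the endomorphism algebra of $\widehat\cS_a$ is $\widehat\cH_a$. It is finite over a complete local ring, so both sets are the conjugacy classes of its primitive idempotents.
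\end{proof}

\section{Representations in type $A$}

In this section we prove Theorem~\ref{thm:B}. The main point is that $\bW'_t=0$. For the sake of induction, in \S\S\ref{ss:prep}--\ref{ss:nonvan} we let $G$ be a product of groups $\GL_{n_i}$ with all $n_i<\ord(t)$.

\subsection{Two lemmas}\label{ss:prep}
Semistable vector bundles of degree $0$ on $C$ form an abelian category, whose simple objects are line bundles. In particular, the powers of a Higgs field have constant rank on $C$. A \emph{segment} is a Higgs bundle $\cL_b\oplus\cL_{b+t}\oplus\dots\oplus\cL_{b+lt}$ in which $x$ kills the last summand and maps each other one isomorphically onto the twist of the next.

\begin{lemma}\label{lem:segments}
Every point of $\cX_G$ is nilpotent and specializes to a direct sum of segments with the same Jordan type. This in turn specializes to its underlying bundle with zero Higgs field.
\end{lemma}
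\begin{proof}
We may assume $G=\GL_n$. Write the point as $(\cV,x)$, with $\cV=\bigoplus_b\cV_b$, where $\cV_b$ has all composition factors $\cL_b$. Then $x$ maps $\cV_b$ to $\cV_{b+t}\otimes\cL_t^{-1}$. Fewer than $\ord(t)$ points $b$ occur, so we can assign integers $j(b)$ to them with $j(b+t)=j(b)+1$ whenever both occur. Hence $x$ is nilpotent, and $(\cV,cx)\cong(\cV,x)$ for $c\ne0$. This gives the last assertion.

The Rees family of the filtration by the $\ker x^i$, with $x$ rescaled, now specializes $(\cV,x)$ to $\bigoplus_i\ker x^i/\ker x^{i-1}$ with the injections induced by $x$. Up to twists, these summands form a chain of subbundles of $\ker x$. Refine the chain to a composition series and pass to the associated graded again. The result is a direct sum of segments, and the Jordan type has not changed.
\end{proof}

The support of $\cG\in\Dm(\cY_G)$ is the union of the supports of its cohomology sheaves. It is stable under specialization, and by Nakayama's lemma it is the set of points where the derived fiber is non-zero. So Lemma~\ref{lem:segments} gives
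\begin{equation}\label{eq:nonzero}
r(\cG)\ne0\quad\text{if $\cG\ne0$ is supported on }\cX_G.
\end{equation}

\begin{lemma}\label{lem:koszul}
Let $M$ be a complex of graded modules over a $\bZ$-graded commutative $k$-algebra, with each $H^i(M)$ finite-dimensional. Let $z_1,\dots,z_l$ be homogeneous elements, of weights $c_1,\dots,c_l$, acting nilpotently on each $H^i(M)$. Let $M'$ be the tensor product of $M$ with their Koszul complex. If $H^*(M)$ has the weight $\nu$, then $H^*(M')$ has a weight $\ge\nu+\sum_j\max(c_j,0)$ and a weight $\le\nu+\sum_j\min(c_j,0)$.
\end{lemma}
\begin{proof}
By induction we may take $l=1$. The cokernel of $z_1$ on $H^i(M)$ is a subquotient of $H^*(M')$, and so is its kernel with weights shifted by $c_1$. If $c_1\ge0$, the highest weight of $H^i(M)$ occurs in the kernel and the lowest in the cokernel. If $c_1\le0$, the roles are exchanged.
\end{proof}

\subsection{A non-vanishing theorem}\label{ss:nonvan}

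\begin{prop}\label{prop:vertex}
Let $\cG\in\Dm(\cY_G)$ be non-zero and supported on $\cX_G$, with weights in $\Pi$. Then some vertex of $\Pi$ is a weight of $\cG$.
\end{prop}
\begin{proof}
We use induction on the semisimple rank. Choose a Jordan type $e$ which is maximal, in the dominance order, among those in the support of $\cG$. By Lemma~\ref{lem:segments}, the support contains a direct sum of segments $y=(P_a,x)$ of type $e$.

\emph{Case 1: in some factor of $G$ there are at least two segments.} Let $\la$ be the cocharacter of $T$ scaling one of them. Its centralizer $L$ is a proper Levi subgroup, and $y$ comes from $\cY_L$.

Let $\cZ\subset\cY_G$ be the locally closed substack where the Higgs field has no pole and lies in the orbit $e$ at every point of $C$. By maximality, $\cG$ is supported on $\cZ$ near $y$. Centralizers in $G$ are smooth, so deformations within $\cZ$ are governed by the vector bundle $\mathfrak z=\ker(\ad x)$ on $C$. Hence $\cZ$ is smooth, with tangent complex $R\Gamma(C,\mathfrak z)[1]$. As a virtual representation of $\la$, its normal space at $y$ is
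\[H^0\big(C,\ad P_a\otimes\cL_t^{-1}(o)\big)-R\Gamma(C,\ad P_a)+R\Gamma(C,\mathfrak z).\]
The weight summands of $\ad P_a$ and $\mathfrak z$ are semistable of degree $0$. By Riemann--Roch the last two terms are zero, and the normal space has the same weights as $\fg$.

Pass to the smooth variety of Higgs bundles trivialized at $o$, and take a $\la$-stable affine neighborhood of $y$. Choose homogeneous local parameters $z_j,z'_j$ at $y$ such that the $z_j$ cut out $\cZ$. After shrinking the neighborhood, the restriction $M$ of $\cG$ to the zero locus of the $z'_j$ is supported exactly at $y$. Apply Lemma~\ref{lem:koszul} to $M$ and the $z_j$. It shows that the fiber of $\cG$ at $y$ has two $\la$-weights differing by at least $2h(\la)$.

Decompose $\cG|_{\cY_L}=\bigoplus_c\cG_c$ under the central cocharacter $\la$. Each $\cG_c$ is supported on $\cX_L$. By \eqref{eq:nonzero} for $L$, it vanishes unless $|c|\le h(\la)$. Therefore $\cG_{h(\la)}\ne0$.

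The weights of $\cG_{h(\la)}$ lie in the face of $\Pi$ where $\la$ is maximal. This face is $\nu+\Pi_L$, where $\Pi_L$ is the polytope of $L$ and $\nu=\sum_{\langle\al,\la\rangle>0}\al$ is a character of $L$. Twist by $-\nu$ and apply the induction hypothesis. It gives a weight which is a vertex of this face, hence of $\Pi$.

\emph{Case 2: there is one segment in each factor.} This includes the case $G=T$. Since $n_i<\ord(t)$, the set $\Delta=\{\al\mid\al(a)=t\}$ is a base of $\Sigma$. The fiber $\fg^0_a$ is isomorphic to $\fg$ as a $T$-module, and $\ker d$ is the sum of its weight spaces for $\Delta$. Restrict $\cG$ to the sum of the other weight spaces. The result $M$ is supported at the origin, and is non-zero because $(P_a,0)$ lies in the support of $\cG$. The coordinates on this subspace have weights $0$ and $-\al$, $\al\notin\Delta$.

Let $\nu$ be a $T$-weight of $H^*(M)$. Let $h_\Delta(\la)$ be the maximum of $\la$ on the parallelepiped $\Pi_\Delta=\sum_{\al\in\Delta}[-1,0]\al$. For every $\la$, Lemma~\ref{lem:koszul} gives a weight $\nu'$ of the fiber of $\cG$ at $(P_a,0)$ such that
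\begin{equation}\label{eq:ineq}
h(\la)\ge\langle\nu',\la\rangle\ge\langle\nu,\la\rangle+h(\la)-h_\Delta(\la).
\end{equation}
The first inequality holds because $\nu'$ is a weight of $\cG$. It follows that $\nu\in\Pi_\Delta$. Since $\Delta$ is part of a basis of $X^*(T)$, every lattice point of $\Pi_\Delta$ is a vertex. So we can choose a regular $\la$ with $\langle\nu,\la\rangle=h_\Delta(\la)$. Then \eqref{eq:ineq} forces $\langle\nu',\la\rangle=h(\la)$, and $\nu'$ is a vertex of $\Pi$.
\end{proof}

\subsection{The equivalence and the irreducible modules}
Now let $G=\GL_n$. We recall the link with quiver Hecke algebras, as in \cite[\S9.2]{ZZ}. Translating one local parameter of $E$ identifies $\widehat\cO_{\fA,b}$ with $k[[y_1,\dots,y_n]]$ for every $b\in Wa$, compatibly with permutations. Let $1_b$ be the corresponding idempotent. By Corollary~\ref{cor:gen}, $\widehat\cH_a$ is generated by these rings and the operators
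\[1_b\frac{\delta_{s_i}-1}{y_i-y_{i+1}},\qquad1_b(y_i-y_{i+1})\delta_{s_i},\qquad1_b\delta_{s_i},\]
according as $b_i-b_{i+1}$ is $0$, is $t$, or is neither. So $\widehat\cH_a$ is the completed quiver Hecke algebra, in its polynomial representation \cite{KhL}, of the quiver whose vertices are the coordinates of $a$ and whose arrows are translation by $t$.

If $\ord(t)>n$, this quiver is a disjoint union of Dynkin quivers of type $A$. Over any field, the quiver Hecke algebra of a Dynkin quiver has finite global dimension. The number of its graded simple modules, up to shift, is the number of isomorphism classes of quiver representations of the given dimension \cite{Mc,BKM}.

\begin{theorem}\label{thm:GL}
The functor $\Phi:\Dm(\cH_t)\to\bW_t$ is an equivalence if and only if $\ord(t)>n$. In that case it matches the bounded complexes on the two sides.
\end{theorem}
\begin{proof}
If $\ord(t)>n$, then $\bW'_t=0$ by Proposition~\ref{prop:vertex}, and Theorem~\ref{thm:equiv} applies. The functor $\Psi$ preserves boundedness by Proposition~\ref{prop:hom}, since $\cY_G$ is smooth. Each $\widehat\cH_a$ has finite global dimension, so bounded coherent complexes of $\cH_t$-modules are perfect. Hence $\Phi$ preserves boundedness too.

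If $\ord(t)\le n$, closing up a segment of rank $\ord(t)$ and adding line bundles gives a point of $\cX_G$ which is not nilpotent. The Koszul resolution shows that $\cO_{\cX_G}\in\bW_t$. It is not in the image of $\Phi$, whose objects are supported on nilpotent Higgs bundles.
\end{proof}

Let $V_a=H^0(C,\ad P_a\otimes\cL_t^{-1})$. It is the space of representations of the quiver above, and its $\Aut(P_a)$-orbits are the Higgs bundles with underlying bundle $P_a$.

\begin{corollary}\label{cor:support}
Let $\ord(t)>n$. The support in $V_a$ of an indecomposable summand of $\widehat\cS_a$ is the closure of one orbit. This gives a bijection between the irreducible modules supported at $\pi(a)$ and the orbits in $V_a$.
\end{corollary}
\begin{proof}
By base change, the fiber of $1_b\widehat\cS_a$ at $x\in V_a$ is the algebra of functions on the derived space of $x$-stable complete flags of type $b$. It is non-zero exactly when such a flag exists. By Reineke's resolutions \cite{Re}, every orbit closure $\overline\bO$ for a Dynkin quiver is the set of representations with a flag of some fixed type, with each subquotient concentrated at one vertex. Refining the flags, $\overline\bO$ is the support of some $1_b\widehat\cS_a$. Being irreducible, it is the support of an indecomposable summand.

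So every orbit closure occurs. By Corollary~\ref{cor:summands} and the count recalled above, there are exactly as many indecomposable summands as orbits.
\end{proof}

\section{Irreducible representations at torsion points}

In this section $k=\bC$, the group $G$ is again arbitrary, and we prove Theorem~\ref{thm:C}.

\subsection{The completed algebra as a convolution algebra}
Fix $a\in\fA$. Let $S\subset T$ be the common kernel of the characters $\nu$ with $\nu(a)=0$. Put
\[K=Z_G(S),\qquad V=\bigoplus_{\al(a)=t}\fg_\al,\qquad\widetilde V=\{(x,B')\in V\times\cB^S\mid x\in\operatorname{Lie}B'\},\]
where $\cB=G/B$. Then $K=\Aut(P_a)$, the space of Higgs fields on $P_a$ is $V$, and $\mathbf B_{P_a,x}$ is the fiber of $\widetilde V\to V$ over $x$. This is shown in \cite[\S7.5]{ZZ} using unitary flat connections, and the argument applies to any $G$ and $t$.

Let $I$ be the direct image on $V$ of the constant sheaf on $\widetilde V$. Put $Z=\widetilde V\times_V\widetilde V$. The convolution algebra $A=H_*^K(Z)$ is the $K$-equivariant Ext algebra of $I$.

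\begin{prop}\label{prop:conv}
The algebra $\widehat\cH_a$ is the completion of $A$ with respect to its grading. Its irreducible modules correspond to the simple $K$-equivariant perverse sheaves occurring, up to shift, in $I$.
\end{prop}
\begin{proof}
We follow the computation of \cite{VV}, allowing $K$ to be disconnected. The $K$-orbits on $\cB^S$ are those of the points $uB$, $u\in W$, and are indexed by $b=u^{-1}a\in Wa$. Their stabilizers are Borel subgroups of $K^\circ$. So Chern classes identify $R=H_K^*(\widetilde V)$ with $\bigoplus_{b\in Wa}\bC[\ft]$. The exponential map identifies the completion of $R$, $W$-equivariantly, with $\bigoplus_b\widehat\cO_{\fA,b}$.

The orbits on $\cB^S\times\cB^S$ are those of the pairs $(uB,uwB)$, and are indexed by $(b,w)$. Their stabilizers are connected solvable groups containing $T$. The part $Z_{b,w}$ of $Z$ over such an orbit is a vector bundle. Hence $A$ is the direct sum of the free modules $\bC[\ft]\cdot[\overline{Z_{b,w}}]$.

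By localization at the $T$-fixed points, $A$ acts faithfully on $R$, and $[\overline{Z_{b,w}}]$ acts as an operator $1_b\sum_{v\le w}f_v\delta_v$. The coefficient $f_w$ is the ratio of the Euler classes of the tangent spaces to $\widetilde V$ and $Z_{b,w}$:
\[f_w=\pm\prod_{\al\in\Sigma(w),\ \al(b)=t}\al\ \Big/\prod_{\al\in\Sigma(w),\ \al(b)=0}\al.\]
Comparing leading coefficients along reduced words, we see that $A$ is generated by $R$ and the classes with $w=s_\al$ simple. For these the closure is smooth. Up to sign, the operator is $1_b\al^{-1}(\delta_{s_\al}-1)$, $1_b\al\delta_{s_\al}$, or $1_b\delta_{s_\al}$, according as $\al(b)$ is $0$, is $t$, or is neither. By Corollary~\ref{cor:gen}, the same operators generate $\widehat\cH_a$ over the completion of $R$.

By the decomposition theorem, $A$ is Morita equivalent to the Ext algebra of the sum of the distinct simple constituents of $I$. That algebra is non-negatively graded and semisimple in degree $0$. This gives the second assertion, as in \cite[Theorem~8.6.12]{CG}.
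\end{proof}

\begin{remark}
We use equivariant homology, rather than the non-equivariant algebra of \cite[\S7.4]{ZZ}, because $K$ can be disconnected even when $G$ is simply-connected \cite{FGL}. If $V=0$, the non-equivariant algebra has one irreducible module, whereas $\widehat\cH_a$ has one for each irreducible representation of $K/K^\circ$.
\end{remark}

\subsection{The range of the bijection}
Choose $q\in\bC^*$ of the same order as $t$. Since $\bC^*$ is divisible, there is $s\in T$ such that $\nu(s)=q^j$ whenever $\nu(a)=jt$. Let $G'\supset T$ be the connected reductive subgroup with roots $\{\al\mid\al(a)\in\bZ t\}$. Then $K^\circ=Z_{G'}(s)^\circ$, and $V$ is the $q$-eigenspace of $s$ in $\operatorname{Lie}G'$. In particular $V$ has finitely many nilpotent orbits, by Vinberg's theorem.

A constituent of $I$ is therefore an intersection complex $\IC(x,\chi)$ on a nilpotent orbit. The representation $\chi$ occurs in the stalk $H^*(\mathbf B_{P_a,x})$. So Proposition~\ref{prop:conv} gives an injection
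\begin{equation}\label{eq:inj}
\operatorname{Irr}\cH_t\hookrightarrow Higgs_t^{nil}(E^\vee).
\end{equation}
For $\GL_n$ with $\ord(t)>n$ it agrees with Corollary~\ref{cor:support}, by induction on the closure order. Indeed, the summands of $I$ and $\widehat\cS_a$ cut out by $1_b$ have the same support in $V$.

We use the theorem of Kazhdan--Lusztig \cite{KL} and Xi \cite{Xi} in the following form; see \cite[\S1]{SX}. Let $H$ be a connected reductive group with simply-connected derived group, and let $s\in H$ be semisimple. Suppose $q$ is not a root of the Poincar\'e polynomial of its Weyl group. Then the irreducible modules of the affine Hecke algebra with parameter $q$ and central character $s$ are in bijection with the $Z_H(s)$-classes of pairs $(x,\chi)$. Here $x$ is nilpotent with $\operatorname{Ad}(s)x=qx$, and $\chi$ is an irreducible representation of $\pi_0Z_H(s,x)$ occurring in $H^*(\cB_x^s)$. By \cite[Theorems~8.1.5 and~8.6.12]{CG} and counting, every such $\IC(x,\chi)$ then occurs in the direct image of the constant sheaf from the $(s,q)$-fixed locus of the Springer resolution.

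\begin{theorem}\label{thm:range}
The map \eqref{eq:inj} is bijective if and only if $\ord(t)$ is infinite or divides no degree of $W$.
\end{theorem}
\begin{proof}
Assume the condition. A root of unity is an eigenvalue of some element of a reflection group exactly when its order divides a degree \cite[Theorem~3.4]{Sp}. So the condition passes to the Weyl group of $G'$, and $q$ is not a root of its Poincar\'e polynomial.

The components of $\widetilde V$ are the bundles $K^\circ\times_{K^\circ\cap B'}(V\cap\operatorname{Lie}B')$ for Borel subgroups $B'\supset T$. Each depends only on $B'\cap G'$. Up to repetition, they are therefore the components of the $(s,q)$-fixed locus of the Springer resolution of $G'$. Apply the theorem just recalled to a finite central cover $H$ of $G'$. It shows that a $K^\circ$-equivariant complex $\IC(x,\chi^\circ)$ occurs in $I$ whenever $\chi^\circ$ occurs in $H^*(\mathbf B_{P_a,x})$.

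Now let $(P_a,x,\chi)\in Higgs_t^{nil}(E^\vee)$ and $F=\IC(x,\chi)$. The restriction of $F$ to $K^\circ$ is semisimple, and by the above it has a constituent occurring in $I$. The group $K/K^\circ$ permutes the components of $\widetilde V$ freely, so $I$ is induced from a $K^\circ$-equivariant semisimple complex $I_1$. A $K$-translate of our constituent occurs in $I_1$, and it is again a constituent of $F$. By Frobenius reciprocity $F$ occurs in $I$. Thus \eqref{eq:inj} is surjective.

Conversely, suppose $m=\ord(t)$ divides a degree $d$. Choose $a$ with $\al(a)=t$ for all simple roots. An invariant form identifies $V^*$ with the sum of the root spaces of height congruent to $-1$ modulo $m$. Let $(e_+,e_0,e_-)$ be the standard principal $\mathfrak{sl}_2$-triple. The centralizer of $e_+$ contains a vector $e'\ne0$ of height $d-1$. Then $e_-+e'\in V^*$. It is not nilpotent, since Kostant's slice meets the nilpotent cone only in $e_-$.

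The Fourier transform of $I$ is supported on the union of the annihilators $(V\cap\operatorname{Lie}B')^\perp$, $B'\in\cB^S$. Each annihilator lies in the nilradical of $\operatorname{Lie}B'$, so this union is not all of $V^*$. The skyscraper at $0$ has a transform with full support, and so does not occur in $I$. Hence the triple $(P_a,0,\mathrm{triv})$ is not in the image of \eqref{eq:inj}.
\end{proof}

\begin{thebibliography}{BCHN24}

\bibitem[BCHN24]{BCHN} D.~Ben-Zvi, H.~Chen, D.~Helm, and D.~Nadler, {\em Coherent Springer theory and the categorical Deligne--Langlands correspondence}, Invent. Math. {\bf 235} (2024). arXiv:2010.02321.

\bibitem[BN15]{BN} D.~Ben-Zvi and D.~Nadler, {\em Elliptic Springer theory}, Compos. Math. {\bf 151} (2015). arXiv:1302.7053.

\bibitem[BMK26]{BMK} A.~Bertoloni Meli and T.~Koshikawa, {\em Cuspidal sheaves on the stack of $L$-parameters}, arXiv:2611.00220.

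\bibitem[BK25]{BK} E.~Bouaziz and A.~A.~Khan, {\em Elliptic loop spaces}, arXiv:2502.13882.

\bibitem[BKM14]{BKM} J.~Brundan, A.~Kleshchev, and P.~J.~McNamara, {\em Homological properties of finite-type Khovanov--Lauda--Rouquier algebras}, Duke Math. J. {\bf 163} (2014), 1353--1404.

\bibitem[CG97]{CG} N.~Chriss and V.~Ginzburg, {\em Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[Fr17]{Fr} D.~Fr\u{a}\c{t}il\u{a}, {\em Revisiting the moduli space of semistable $G$-bundles over elliptic curves}, arXiv:1703.09959.

\bibitem[FGL20]{FGL} D.~Fr\u{a}\c{t}il\u{a}, S.~Gunningham, and P.~Li, {\em The Jordan--Chevalley decomposition for $G$-bundles on elliptic curves}, arXiv:2007.03229.

\bibitem[GKV97]{GKV} V.~Ginzburg, M.~Kapranov, and E.~Vasserot, {\em Residue construction of Hecke algebras}, Adv. Math. {\bf 128} (1997), 1--19.

\bibitem[HL15]{HL} D.~Halpern-Leistner, {\em The derived category of a GIT quotient}, J. Amer. Math. Soc. {\bf 28} (2015), 871--912.

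\bibitem[HLS20]{HLS} D.~Halpern-Leistner and S.~V.~Sam, {\em Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. {\bf 33} (2020).

\bibitem[He23]{He} E.~Hellmann, {\em On the derived category of the Iwahori--Hecke algebra}, Compos. Math. {\bf 159} (2023).

\bibitem[KL87]{KL} D.~Kazhdan and G.~Lusztig, {\em Proof of the Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. {\bf 87} (1987), 153--215.

\bibitem[KL09]{KhL} M.~Khovanov and A.~Lauda, {\em A diagrammatic approach to categorification of quantum groups I}, Represent. Theory {\bf 13} (2009), 309--347.

\bibitem[Mc15]{Mc} P.~J.~McNamara, {\em Finite dimensional representations of Khovanov--Lauda--Rouquier algebras I: finite type}, J. Reine Angew. Math. {\bf 707} (2015), 103--124.

\bibitem[PT24]{PT} T.~P\u{a}durariu and Y.~Toda, {\em Quasi-BPS categories for Higgs bundles}, preprint (2024).

\bibitem[Pr26]{Pr} O.~Y.~Propp, {\em Cohomological boundedness of twisted coherent Springer sheaves}, arXiv:2602.17927.

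\bibitem[Re03]{Re} M.~Reineke, {\em Quivers, desingularizations and canonical bases}, Studies in memory of Issai Schur, Progr. Math. {\bf 210}, Birkh\"auser, 2003, 325--344.

\bibitem[SX11]{SX} T.~Shoji and N.~Xi, {\em Iwahori's question for affine Hecke algebras}, arXiv:1106.2422.

\bibitem[ST23]{ST} N.~Sibilla and P.~Tomasini, {\em Equivariant elliptic cohomology and mapping stacks}, arXiv:2303.10146.

\bibitem[\v SV17]{SVdB} \v S.~\v Spenko and M.~Van den Bergh, {\em Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. {\bf 210} (2017), 3--67.

\bibitem[Sp74]{Sp} T.~A.~Springer, {\em Regular elements of finite reflection groups}, Invent. Math. {\bf 25} (1974), 159--198.

\bibitem[VV11]{VV} M.~Varagnolo and E.~Vasserot, {\em Canonical bases and KLR-algebras}, J. Reine Angew. Math. {\bf 659} (2011), 67--100.

\bibitem[Xi07]{Xi} N.~Xi, {\em Representations of affine Hecke algebras and based rings of affine Weyl groups}, J. Amer. Math. Soc. {\bf 20} (2007), 211--217.

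\bibitem[ZZ15]{ZZ} G.~Zhao and C.~Zhong, {\em Representations of the elliptic affine Hecke algebras}, arXiv:1507.01245.

\bibitem[Zh20]{Zh} X.~Zhu, {\em Coherent sheaves on the stack of Langlands parameters}, arXiv:2008.02998.

\end{thebibliography}
\end{document}
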